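# A SHORT PROOF THAT TORUS LINK GROUPS ARE GARSIDE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picantin attached a monoid to each torus link and proved that it is a Garside monoid, which gives an explicit biautomatic structure on the link group. His proof completes the presentation and then checks a coherence condition in 133 subcases. We show that both steps can be omitted. If the relations of a monoid preserve length and their first letters form a forest, then any two elements with a common right multiple have a least one. The full theorem follows from this fact by a direct computation, with no use of word reversing.

Key words: torus link groups; Garside monoids; cycle-free presentations; automatic groups.

MSC 2020: 20F36, 20M05, 20F10, 57K10.

## Introduction

Automatic structures on link groups were first obtained geometrically, through the work of Epstein and Thurston on 3-manifold groups [9, Chapter 12]. For torus links, Picantin [15] made them explicit. For $2\le p\le q$, he defined a monoid $A_{p,q}$ on generators $x_1,\dots,x_p$. He proved that it is a Garside monoid, that $(x_1\cdots x_p)^{q/\gcd(p,q)}$ is a Garside element, and that its group of fractions is the group of the $(p,q)$-torus link. Dehornoy's general theory [7] then supplies the automata. Our purpose is to give a short proof of this theorem, with the same monoid and the same Garside element.

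The difficulty lies in the existence of least common multiples. In [15], a relation is computed for every pair of generators, the enlarged presentation is shown to be coherent, and the word reversing criterion is applied. Gobet [11] follows the same method for another family of torus knot monoids. If one only wants some Garside structure on the group, there is a second route. Torus link groups are isomorphic to circular groups, as stated by Bessis [4] and proved by Haladjian [12], and circular groups are Garside by Dehornoy and Paris [8, Example 5]. This route also relies on word reversing, and it does not treat $A_{p,q}$.

We use only the $p-1$ original relations. Picantin observed that the graphs recording their first and last letters are stars, and he deduced cancellativity from Adjan's theorem [1]. We show that this same observation already yields least common multiples (Lemma 2.2). The argument combines two old ideas. In a cycle-free presentation, the relations needed to change the first letter of a word are forced; this is the basis of Adjan's divisibility algorithm [2] (see also [14]). Induction on the length of a common multiple goes back to Garside [10]. We know no reference for Lemma 2.2 itself, though its one-relation case is obtained by word reversing in [13].

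No result of [15] is assumed. We quote three general theorems: Ore's on groups of fractions, Artin's on the group of a closed braid, and, for the final corollary only, Dehornoy's on biautomaticity.

Section 1 fixes the terminology. Section 2 proves the criterion. Section 3 derives the presentation of the link group, and Section 4 applies the criterion to it. Section 5 contains remarks on other monoids.

## 1. Background on Garside monoids

### *Definitions*

Let $M$ be a monoid. When $b\in aM$, we call $a$ a *left divisor* of $b$, and $b$ a *right multiple* of $a$. A *right lcm* of $a$ and $b$ is an element $m$ with $aM\cap bM=mM$. Right divisors, left multiples and left lcms are the mirror notions.

**Definition** [7]. A *Garside element* of $M$ is an element whose left divisors and right divisors form one and the same finite set, which generates $M$. The monoid $M$ is *Garside* if it is cancellative, $1$ is its only invertible element, any two elements have a right lcm and a left lcm, and it has a Garside element.

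Some authors also ask for a length function and for gcds. This makes no difference below. Our monoids are finitely generated and have an additive length, and a gcd is obtained as the lcm of the finitely many common divisors.

By Ore's theorem [6, §1.10], a Garside monoid embeds in a group of fractions, and any presentation of the monoid is also a presentation of that group. Such a group is called a *Garside group*.

### *Automatic structures*

In a Garside monoid, write the right lcm of $a$ and $b$ as $a\vee b=a(a\backslash b)$. The *simple elements* are those obtained from the atoms by the operations $\vee$ and $\backslash$. They divide every Garside element. Each element of the group of fractions is uniquely of the form $ab^{-1}$, where $a,b\in M$ have no nontrivial common right divisor. Its *normal form* is obtained by repeatedly splitting off the largest simple right divisor from $a$ and from $b$.

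**Proposition 1.1** (Dehornoy [7, Section 3]). *The normal forms are the language of a biautomatic structure on the group of fractions. Automata computing them are given explicitly in terms of the finite set of simple elements, with the operations $\vee$, $\backslash$ and their mirror images.*

## 2. Recognizing Garside monoids from two graphs

In this section, $M$ is a monoid with a finite *homogeneous* presentation: each relation equates two nonempty words of the same length. Every $a\in M$ then has a well-defined length $|a|$.

**Definition** [1]. The *left graph* of the presentation has the generators as vertices. It has one edge for each relation, joining the first letters of the two sides. The *right graph* is defined in the same way with last letters. A *forest* is a graph without cycles, where loops and pairs of parallel edges count as cycles.

Two words represent the same element if and only if they are joined by a *derivation*. This is a sequence of steps, each replacing an occurrence of one side of a relation by the other side. Call a step *initial* if the occurrence is a prefix. An initial step moves the first letter of the word along the corresponding edge of the left graph, and the other steps leave it untouched. So a derivation between nonempty words traces a walk in the left graph.

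The first lemma is the homogeneous case of Adjan's theorem [1]. We include the classical argument.

**Lemma 2.1.** *If the left graph is a forest, then $M$ is left cancellative.*

*Proof.* We prove that $ab=ac$ implies $b=c$, by induction on $|ab|$. It suffices to treat the case where $a$ is a letter $x$, since any further letters are then cancelled by the induction hypothesis.

Let $u,v$ be words representing $b,c$, and choose a derivation from $xu$ to $xv$ with as few initial steps as possible. If there are none, erasing the first letter throughout gives $b=c$.

Otherwise the derivation traces a nontrivial closed walk in a forest, so at some point it crosses an edge and comes straight back. It therefore contains a portion
$$rw\ \to\ ysw\ \to\ \cdots\ \to\ ysw'\ \to\ rw',$$
where $r$ and $ys$ are the two sides of a relation, $y$ is a letter, and only the first and last steps are initial. Erasing $y$ in the middle part gives $sw=sw'$ in $M$, so $w=w'$ in $M$ by the induction hypothesis. Replace the portion by a derivation from $w$ to $w'$, prefixed throughout by the nonempty word $r$. This saves two initial steps, a contradiction. ∎

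**Lemma 2.2.** *If the left graph is a forest, then any two elements of $M$ with a common right multiple have a right lcm.*

*Proof.* Let $c$ be a common right multiple of $a$ and $b$. We argue by induction on $|c|$, and we may assume $a,b\neq1$. We first claim:

$(*)$ *Two left divisors of $c$ that are right multiples of the same letter have a right lcm.*

Indeed, let $zg$ and $zh$ be these divisors, with $z$ a letter. By Lemma 2.1, $g$ and $h$ have a common right multiple shorter than $c$, so $gM\cap hM=mM$ for some $m$. By Lemma 2.1 again, $zgM\cap zhM=zmM$.

Now choose letters $x,y$ with $a\in xM$ and $b\in yM$. Every common right multiple of $a$ and $b$ is represented by a word beginning with $x$ and by a word beginning with $y$. A derivation between these words traces a walk from $x$ to $y$. Since $c$ exists, $x$ and $y$ are thus joined in the forest by a unique path
$$x=z_0,\ z_1,\ \dots,\ z_k=y\qquad(k\ge0).$$
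Let $r_i\in M$ be the common value of the two sides of the relation joining $z_{i-1}$ to $z_i$, so that $r_i\in z_{i-1}M\cap z_iM$.

Every walk from $x$ to $y$ crosses each edge of this path. When a derivation crosses the $i$th edge, the current word has a prefix representing $r_i$. So every common right multiple of $a$ and $b$ lies in $r_iM$, that is,
$$aM\cap bM=aM\cap r_1M\cap\dots\cap r_kM\cap bM. \tag{2.1}$$
In particular, each $r_i$ is a left divisor of $c$.

We compute the right-hand side of (2.1) from left to right. Put $m_0=a$ and $r_{k+1}=b$. Suppose that $0\le i\le k$ and that $m_i$ is a left divisor of $c$ lying in $z_iM$. The same is true of $r_{i+1}$, so $(*)$ provides $m_{i+1}$ with
$$m_iM\cap r_{i+1}M=m_{i+1}M.$$
Then $m_{i+1}$ is a left divisor of $c$, and for $i<k$ it lies in $r_{i+1}M\subseteq z_{i+1}M$. The construction therefore continues up to $m_{k+1}$, and (2.1) gives $aM\cap bM=m_{k+1}M$. ∎

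**Proposition 2.3.** *Suppose that the left and right graphs are forests. Let $\Delta$ be a central element of $M$ such that $\Delta\in MxM$ for every generator $x$. Then $M$ is a Garside monoid and $\Delta$ is a Garside element.*

*Proof.* By Lemma 2.1 and its mirror image, $M$ is cancellative. Considering lengths shows that only $1$ is invertible and that $\Delta$ has finitely many divisors.

If $\Delta=ab$, then $a\Delta=\Delta a=aba$, so $\Delta=ba$. Hence the left and right divisors of $\Delta$ coincide. They include every generator $x$, because $\Delta=axb$ gives $\Delta=xba$. So $\Delta$ is a Garside element.

If $\Delta^n=aa'$ and $\Delta=xx'$, then $\Delta^{n+1}=a\Delta a'=(ax)(x'a')$. By induction, every element of $M$ is a left divisor of a power of $\Delta$. So any two elements have a common right multiple, and hence a right lcm by Lemma 2.2. Left lcms exist by symmetry. ∎

## 3. A monoid presentation for each torus link group

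The presentations in this section are Picantin's [15, Section 2]. We derive them afresh, treating the cases $p\mid q$ and $p\nmid q$ together.

Fix $2\le p\le q$. Write $q=\alpha p+\beta$ with $1\le\beta\le p$, and put $\gamma=p-\beta$. Consider the words
$$\delta=x_1\cdots x_p,\qquad w_i=(x_i\cdots x_p)\,\delta^\alpha\,(x_{\gamma+1}\cdots x_{\gamma+i-1})\quad(1\le i\le\beta+1),$$
where a product over an empty range is the empty word. Thus $w_1=\delta^{\alpha+1}$.

**Definition.** The monoid $A_{p,q}$ has generators $x_1,\dots,x_p$ and relations
$$w_i=\delta^{\alpha+1}\qquad(2\le i\le\beta), \tag{3.1}$$
$$x_i\delta^\alpha=\delta^\alpha x_{i-\beta}\qquad(\beta<i\le p). \tag{3.2}$$

For $p\nmid q$, this is presentation (2.3) of [15]. For $p\mid q$, the family (3.2) is empty and $w_i=(x_i\cdots x_px_1\cdots x_{i-1})^{q/p}$, so we recover presentation (2.2) of [15].

We compare these relations with the family
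$$x_i\delta^k=\delta^kx_j\qquad(1\le i,j\le p,\quad i+kp=j+q). \tag{3.3}$$
It has exactly one member for each $i$. The pair $(j,k)$ is $(i+\gamma,\alpha+1)$ for $i\le\beta$, and $(i-\beta,\alpha)$ for $i>\beta$.

**Lemma 3.1.** *The relations (3.3) hold in $A_{p,q}$. Conversely, in a group they imply (3.1) and (3.2).*

*Proof.* The members of (3.3) with $i>\beta$ are the relations (3.2). They give
$$w_{\beta+1}=(x_{\beta+1}\cdots x_p)\,\delta^\alpha\,(x_{\gamma+1}\cdots x_p)=\delta^\alpha(x_1\cdots x_\gamma)(x_{\gamma+1}\cdots x_p)=\delta^{\alpha+1}.$$
So all of $w_1,\dots,w_{\beta+1}$ equal $\delta^{\alpha+1}$ in $A_{p,q}$. For $1\le i\le\beta$, the words $x_iw_{i+1}$ and $w_ix_{i+\gamma}$ are identical. Hence $x_i\delta^{\alpha+1}=\delta^{\alpha+1}x_{i+\gamma}$ in $A_{p,q}$.

Conversely, suppose that (3.3) holds in a group and that $w_i=\delta^{\alpha+1}$ for some $i\le\beta$. Then $x_iw_{i+1}=\delta^{\alpha+1}x_{i+\gamma}=x_i\delta^{\alpha+1}$, so $w_{i+1}=\delta^{\alpha+1}$. Starting from $w_1$, we obtain (3.1). ∎

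**Lemma 3.2.** *The group with generators $x_1,\dots,x_p$ and relations (3.3) is the group of the $(p,q)$-torus link.*

*Proof.* The braid group on $p$ strands acts on the right on the free group with basis $x_1,\dots,x_p$. The generator $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$ and $x_{i+1}$ to $x_i$, and fixes the other letters. Artin's theorem ([3], [5, Theorem 2.2]) states that the group of the closure of a braid $b$ is presented by the relations $x_i=x_i\cdot b$ for $1\le i\le p$. The $(p,q)$-torus link is the closure of $(\sigma_1\cdots\sigma_{p-1})^q$.

Let $\theta$ be the automorphism induced by $\sigma_1\cdots\sigma_{p-1}$. Applying $\sigma_1,\dots,\sigma_{p-1}$ in turn gives
$$\theta(\delta)=\delta,\qquad\theta(x_1)=\delta x_p\delta^{-1},\qquad\theta(x_i)=x_{i-1}\quad(2\le i\le p).$$
Define $y_n$ for all $n\in\mathbb Z$ by $y_{i+\ell p}=\delta^{-\ell}x_i\delta^{\ell}$, where $1\le i\le p$ and $\ell\in\mathbb Z$. Then $\theta(y_n)=y_{n-1}$ for every $n$. For $i,j,k$ as in (3.3), it follows that
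$$\theta^q(x_i)=y_{i-q}=y_{j-kp}=\delta^kx_j\delta^{-k}.$$
So Artin's relations $x_i=\theta^q(x_i)$ are the relations (3.3). ∎

## 4. Torus link monoids are Garside monoids

**Theorem 4.1** (Picantin [15, Proposition 3.1]). *Let $2\le p\le q$ and $d=\gcd(p,q)$. Then $A_{p,q}$ is a Garside monoid, $\Delta=(x_1\cdots x_p)^{q/d}$ is a Garside element, and the group of fractions of $A_{p,q}$ is the group of the $(p,q)$-torus link.*

*Proof.* We check the hypotheses of Proposition 2.3. The relations (3.1) and (3.2) preserve length. Each has a positive power of $\delta$ as one side, because (3.2) occurs only when $\beta<p$, and then $\alpha\ge1$. This side begins with $x_1$ and ends with $x_p$. As $i$ runs from $2$ to $p$, the other side begins with
$$x_2,\ \dots,\ x_p$$
and ends with
$$x_{\gamma+1},\ \dots,\ x_{p-1},\ x_1,\ \dots,\ x_\gamma,$$
respectively. So the left graph is a star with centre $x_1$, and the right graph is a star with centre $x_p$.

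Start from any $x_i$ and apply $n$ relations (3.3) in succession, as Lemma 3.1 allows. This gives $x_i\delta^k=\delta^kx_j$ in $A_{p,q}$, for some $j,k$ with $1\le j\le p$ and $i+kp=j+nq$. Take $n=p/d$. Then $p$ divides $nq$, which forces $j=i$ and $k=q/d$. So $\Delta$ is central. Every generator occurs in the word $\delta^{q/d}$, so Proposition 2.3 applies.

The group of fractions is presented by (3.1) and (3.2). By Lemmas 3.1 and 3.2, it is the link group. ∎

**Corollary 4.2** ([15, Corollary 3.2]). *The group of the $(p,q)$-torus link has an explicit biautomatic structure, given by the normal forms of $A_{p,q}$.*

*Proof.* Apply Proposition 1.1. The simple elements divide $\Delta$, so they have length at most $pq/d$. Since the relations preserve length, these elements and their operations are found by a finite computation on words of at most that length. ∎

**Remark.** This covers all torus links with nonzero parameters. Exchanging $p$ and $q$ or changing their signs does not affect the group, and $p=1$ gives $\mathbb Z$, the group of fractions of $\mathbb N$. Note also that $\Delta$ need not be the smallest Garside element: in $A_{2,3}$ it is the square of $x_1x_2x_1$.

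**Example 4.3.** With $\delta=x_1x_2x_3x_4$, the relations of $A_{4,6}$ are
$$x_2x_3x_4\,\delta\,x_3=\delta^2,\qquad x_3\delta=\delta x_1,\qquad x_4\delta=\delta x_2.$$
Formula (2.1) computes lcms directly. The edge from $x_1$ to $x_2$ gives $x_1\vee x_2=\delta^2$. The path $x_3,x_1,x_4$ then gives
$$x_3\vee x_4=\delta x_1\vee\delta x_2=\delta(x_1\vee x_2)=\delta^3=\Delta.$$

## 5. Other monoids for the same groups

The criterion also applies to the circular monoids of [8, Example 5]. These have generators $a_i$, indexed modulo $n$, and relations $a_1\cdots a_m=a_i\cdots a_{i+m-1}$ for $2\le i\le n$. Both graphs are stars. The common value $D$ of these words satisfies $a_iD=Da_{i+m}$, so $D^n$ is central, and Proposition 2.3 shows that the monoid is Garside.

Lemmas 2.1 and 2.2 hold with the same proofs when letters are counted with positive integer weights. Gobet's torus knot monoids [11] are homogeneous in this sense. Their relations have the form $\rho_1\rho_n^{e}\rho_i=\rho_{i+1}\rho_n^{e_i}$ for $1\le i<n$, with positive exponents, so both graphs are again stars. Cancellativity, and the existence of an lcm whenever there is a common multiple, follow on both sides without enlarging the presentation.

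The forest hypothesis cannot be dropped from Lemma 2.2. In the homogeneous Wirtinger presentation of $W_{3,2}$ in [15, Section 4], two edges of the left graph join the generators $\sigma_1$ and $\sigma_2$. These generators have common right multiples but no right lcm.
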